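# Nonparametric Inference for Discretely Observed Subordinate Diffusions: Minimax Rates and the Price of a Hidden Clock

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subordinate diffusion is a diffusion run on an independent random clock. This paper determines how accurately its diffusivity and drift can be estimated from discrete observations when the clock is neither observed nor modelled. We treat reversible diffusions with periodic coefficients and scalar diffusivity in any dimension. For each subordinator in a class containing the tempered stable and gamma families, we find the minimax rate with no logarithmic gap. The rate is governed by a nonlinear functional of the law of the clock, and it can be polynomially faster than the classical low-frequency rate. It is attained by a penalized moment estimator that uses no knowledge of the clock and remains valid under stochastic volatility. We also solve the problem in which the clock is recorded. Hiding the subordinator does not change the rate in dimension three and above, costs at most a logarithmic factor in dimension two, and can cost a power of the sample size in dimension one.

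*Keywords*: subordinate diffusions, time change, random sampling, minimax rates, moment conditions.

## 1 Introduction

Running a diffusion on a Lévy subordinator produces a Markov process with state-dependent jumps. Such processes are used to model interest rates, commodity prices and volatility indices; see Conley et al. (1997) and Li and Linetsky (2014). In these applications one sees the time-changed process, but never the clock.

Guo and Li (2017) showed that a scalar subordinate diffusion is identified up to scale. They constructed consistent and asymptotically normal estimators when both the diffusion and the subordinator belong to parametric families. Their work leaves open how much the data reveal about the diffusion without these specifications, and how much is lost by not seeing the clock. They also ask how to estimate models whose clock has stochastic volatility.

This paper answers these questions at the level of minimax rates, treating the clock as a nuisance. Suppose that the diffusivity has smoothness $s$ in dimension $d$. Its minimax rate from $n$ observations is $h_n^s$, and that of the drift is $h_n^{s-1}$, where
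$$n\,h_n^{2s+d}J(h_n)=1 .$$
The function $J$ is explicit in terms of the law of one increment of the clock. A single estimator attains these rates for all the clocks considered.

### 1.1 Subordinate Diffusions

Let $X$ be the diffusion in $\mathbb R^d$, $d\ge1$, that solves $dX_t=\mu(X_t)dt+\sqrt{2a(X_t)}\,dW_t$, with generator
$$\mathcal G f=a\Delta f+\mu\cdot\nabla f=q^{-1}\nabla\cdot(aq\nabla f),\qquad \mu=q^{-1}\nabla(aq).$$
Here $a$ and $q$ are positive $\mathbb Z^d$-periodic functions. Modulo $\mathbb Z^d$, the process is reversible with stationary density $q$. We draw $X_0$ from $q$ on $[0,1)^d$.

**Assumption 1.** For given $s\ge d+3$ and $R>1$, the pair $(a,q)$ belongs to
$$\Theta=\Big\{\|a\|_{H^s},\|q\|_{H^s}\le R,\quad a,q\ge 1/R,\quad \textstyle\int a=\int q=1\Big\}.$$

The condition $\int a=1$ fixes the scale, which can always be moved from $a$ to the clock.

Let $T$ be a nondecreasing process with $T_0=0$. Put $Y_i=X_{T_i}$ and $\tau_i=T_i-T_{i-1}$. We write $\tau$ for a generic increment, $\nu$ for its law restricted to $(0,\infty)$, and
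$$\mathcal L(\lambda)=E[e^{-\lambda\tau};\tau>0].$$

**Assumption 2.**

1. The sequence $(\tau_i)$ is stationary and independent of $X$, and $P(\tau>0)>0$.
2. $\sum_k\rho_k<\infty$, where $\rho_k$ is the maximal correlation between $\sigma(\tau_i,i\le0)$ and $\sigma(\tau_i,i\ge k)$.
3. $\liminf_{\lambda\to\infty}\lambda|\mathcal L'(\lambda)|/\mathcal L(\lambda)>0$.

Parts 1 and 2 hold for every nonzero subordinator. If its Laplace exponent $\phi$ is unbounded, part 3 reads $\liminf\lambda\phi'(\lambda)>0$. In general $\mathcal L$ is log-convex, so part 3 holds whenever $\limsup\mathcal L(K\lambda)/\mathcal L(\lambda)<1$ for some $K>1$.

We study two experiments. With a *hidden* clock the data are $Y_0,\dots,Y_n$. With a *recorded* clock they also include $\tau_1,\dots,\tau_n$.

### 1.2 Issues and Related Literature

For a reflected scalar diffusion sampled at a fixed interval, Gobet, Hoffmann and Reiß (2004) proved that the minimax rate for the diffusivity is $n^{-s/(2s+3)}$. Their estimator uses the spectral identification of Hansen, Scheinkman and Touzi (1998). Chorowski and Trabs (2016) obtained the same upper bound for recorded independent waiting times, and a lower bound when these have a bounded density at the origin; see Remark 5.1.

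In higher dimensions, Nickl (2024) and Alberti et al. (2024) proved stability estimates and convergence rates for the diffusivity under a deterministic clock. We are not aware of published matching bounds for the coefficients when $d\ge2$, even for that clock.

A fixed number of eigenfunctions carries only the information of ordinary low-frequency data. A random clock, however, produces some very short time steps, and these are more informative. When the clock is hidden, a short step cannot be told apart from a long step during which $X$ returned near its starting point. The rate is decided by the balance between the two. Aït-Sahalia and Mykland (2003) studied the cost of unobserved sampling times in parametric models, where it affects the asymptotic variance. A related effect of dimension occurs in estimating a Gaussian mean with unknown variances (Compton and Valiant, 2024).

Our moment conditions are those of Hansen and Scheinkman (1995), which Conley et al. (1997) applied to subordinate diffusions. We regularize them as in nonparametric instrumental regression (Hall and Horowitz, 2005; Chen and Reiß, 2011). Lemma 3.3 uses several solutions with spanning gradients, an idea from hybrid inverse problems (Bal and Uhlmann, 2013). The lower bound perturbs $a$ with $q$ held fixed, as in Gobet et al. (2004), and uses the exponential weights of Davies (1989).

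The main new ingredients are the following.

1. We give test functions whose response to a change of diffusivity has, to leading order, the same sign for every time step and every spatial frequency. Mixing over an unknown clock therefore causes no cancellation.
2. We prove a stability inequality at the exact level $J$, and a matching information bound.

### 1.3 Organization of the Paper

Section 2 defines $J$ and states the main results. Section 3 constructs the estimator and gives the stability inequality. Section 4 proves the upper and lower bounds. Section 5 works out examples and Section 6 concludes. The proofs for Sections 2 and 3 are in the appendix.

The following notation is used throughout. Frequencies $\xi$ lie in $2\pi\mathbb Z^d$, $e_\xi(x)=e^{i\xi\cdot x}$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. For periodic $v=\sum v_\xi e_\xi$ we put $\|v\|_{H^k}^2=\sum\langle\xi\rangle^{2k}|v_\xi|^2$ and $\|v\|=\|v\|_{H^0}$. Integrals of periodic functions are over $[0,1)^d$. The Gaussian kernel is $\gamma_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,s,R$ and the law of the clock.

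## 2 The Information Carried by the Clock

For $r>0$, $k>0$, $j\ge0$ and $0<h\le1$, put
$$g_r(t)=\frac{r^2}{r^2+t},\qquad I_k(r)=E[g_r(\tau)^k;\tau>0],\qquad r_j=2^{-j},\qquad \pi_j(h)=\min\Big(1,\frac{h^2}{r_j^2}\Big).$$
The information functions of the two experiments are
$$J^{\rm hid}(h)=\sum_{j\ge0}\pi_j(h)\frac{I_{d/2+1}(r_j)^2}{I_{d/2}(r_j)},\qquad J^{\rm rec}(h)=E\big[\min(1,h^2/\tau);\tau>0\big].\tag{2.1}$$
The denominator $I_{d/2}(r)$ is comparable to the probability that $0<|Y_1-Y_0|\le r$. It counts the long time steps that look short.

**Lemma 2.1.** *Under Assumption 2, for each $k>0$ there is $c_k>0$ such that*
$$E[(1-g_r(\tau))g_r(\tau)^k;\tau>0]\ge c_kI_k(r),\qquad I_k(r')\le (r'/r)^{c_k}I_k(r)\qquad(0<r'\le r\le1).$$
*Moreover, there is $r_*\in(0,1]$ such that $I_{d/2}(r)\le Cr^dE[\tau^{-d/2};\tau\ge r^2]$ for $r\le r_*$.*

Let $J$ denote either function in (2.1). It is continuous and nondecreasing, and $h^2\lesssim J(h)\lesssim1$ by the lemma. For large $n$, the equation $nh^{2s+d}J(h)=1$ therefore has a unique solution $h_n$, and
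$$n^{-1/(2s+d)}\lesssim h_n\lesssim n^{-1/(2s+d+2)}.\tag{2.2}$$

**Theorem 2.1.** *Under Assumptions 1 and 2, consider either experiment with its own $J$ and $h_n$.*

*(1) The estimator of Section 3, which depends only on the data and on $s$, satisfies*
$$\lim_{A\to\infty}\limsup_{n\to\infty}\sup_\Theta P\big(\|\hat a-a\|+h_n\|\hat\mu-\mu\|>Ah_n^s\big)=0 .$$

*(2) Suppose that the clock is recorded, or that it is hidden and the $\tau_i$ are independent. Then for some $c>0$,*
$$\liminf_{n}\inf_{\tilde a}\sup_\Theta P\big(\|\tilde a-a\|\ge ch_n^s\big)>0,\qquad \liminf_{n}\inf_{\tilde\mu}\sup_\Theta P\big(\|\tilde\mu-\mu\|\ge ch_n^{s-1}\big)>0 .$$
*The infima are over all estimators, including those that use the law of the clock.*

Thus ignorance of the *law* of a subordinator does not affect the rate. The next result concerns ignorance of its *path*.

**Theorem 2.2.** *Under Assumption 2, $J^{\rm hid}\lesssim J^{\rm rec}$ in every dimension. If $d\ge3$, then $J^{\rm hid}\asymp J^{\rm rec}$. If $d=2$, then $J^{\rm hid}(h)\gtrsim J^{\rm rec}(h)/\log(e/h)$.*

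For $d\ge3$, the two experiments therefore have the same minimax rate for every clock satisfying Assumption 2, with dependent increments allowed. Corollary 5.1 shows that this fails for $d=1$ and $d=2$.

## 3 A Penalized Moment Estimator

### 3.1 The Choice of Moment Conditions

We parametrize linearly. Let $\mathcal H$ be the Hilbert space of pairs $\theta=(v,w)\in H^s\times(H^{s-1})^d$ with norm $|\cdot|_s$, where
$$|\theta|_k^2=\|v\|_{H^k}^2+\|w\|_{H^{k-1}}^2 .$$
Let $\mathcal H_0$ be the subspace on which $\int v=0$. The true value is $\theta_0=(a,\mu)$. Put
$$\mathcal G^\theta=v\Delta+w\cdot\nabla,\qquad D_\theta F(x,y)=(\mathcal G^\theta_x-\mathcal G^\theta_y)F(x,y).$$

Let $N=n^{1/(2s)}$, $L=\lceil\log^2n\rceil$ and $\delta=n^{-1/s}$. Let $V_N$ be the space of real trigonometric polynomials with frequencies $|\xi|\le N$. Enumerate the real trigonometric basis as $b_1,b_2,\dots$, scaled so that $\|b_k\|_{C^2}=1/k$. Define the vector fields
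$$G_j=r_j^{d+1}\nabla\gamma_{r_j^2}.$$
For a hidden clock put $\omega_j=1\{x\ne y\}$. On the data this equals $1\{\tau>0\}$ almost surely. For a recorded clock put $\omega_j=1\{r_j^2/4<t\le r_j^2\}$.

A test function $\Psi$ consists of $\psi^\circ\in V_N^d$, of $\bar\psi_k\in V_N$ for $1\le k\le L$, and of $\psi_j\in V_N^d$ for $0\le j\le L$. Its moment function is
$$\begin{aligned}f_{\theta,\Psi}(x,y,t)={}&(v\,\nabla\cdot\psi^\circ+w\cdot\psi^\circ)(x)+1\{x\ne y\}\sum_kD_\theta[\bar\psi_k(x)b_k(y)]\\&+\sum_j\omega_jD_\theta[\psi_j(x)\cdot G_j(x-y)].\end{aligned}\tag{3.1}$$
It is evaluated at $(Y_{i-1},Y_i,\tau_i)$, and it does not involve $t$ when the clock is hidden. The first term expresses reversibility. The second recovers the low-frequency information, and the third extracts the information in increments of length about $r_j$.

### 3.2 The Choice of the Weights and the Penalty

Let $\hat u_j$ be the sample mean of $\omega_je^{-|x-y|^2/r_j^2}$, and let $u_j=E\hat u_j$. Define
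$$\|\Psi\|^2=\|\psi^\circ\|_{H^1}^2+\sum_k\|\bar\psi_k\|_{H^2}^2+\sum_j(u_j+\delta)\big(\|\psi_j\|_{H^2}^2+r_j^{-2}\|\psi_j\|_{H^1}^2\big),$$
and define $\|\Psi\|_n$ in the same way with $\hat u_j$ in place of $u_j$. The population and sample criteria are the quadratic forms
$$Q(\theta)=\sup_\Psi\frac{(Ef_{\theta,\Psi})^2}{\|\Psi\|^2},\qquad \hat Q(\theta)=\sup_\Psi\frac{\big(n^{-1}\sum_if_{\theta,\Psi}(Y_{i-1},Y_i,\tau_i)\big)^2}{\|\Psi\|_n^2}.$$

Put $\lambda_h=1/(nh^d)$. Let $\hat\theta_h$ minimize $\hat Q(\theta)+\lambda_h|\theta|_s^2$ subject to $\int v=1$. Call $h$ *admissible for $\hat Q$* if
$$\hat Q(\theta)+\lambda_h|\theta|_s^2\ge\lambda_hh^{-2s}|\theta|_0^2\qquad\text{for all }\theta\in\mathcal H_0.\tag{3.2}$$
The value $h=1$ is always admissible. Let $\hat h$ be the smallest admissible point of the grid $\{2^{-j}\}\cap[1/N,1]$. The estimator is
$$(\hat a,\hat\mu)=\hat\theta_{\hat h}.$$
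It requires only linear equations and eigenvalue computations.

### 3.3 Stability

All results in this subsection hold under Assumptions 1 and 2, uniformly over $\Theta$. Let $p_t$ be the transition density of $X$, and put
$$\kappa_t(x,z)=q(x)p_t(x,x-z),\qquad \tilde\kappa_t(x,z)=\kappa_t(x,z)-q(x)\gamma_{a(x)t}(z).$$

**Lemma 3.1.** *For all $t>0$,*
$$c\gamma_{ct}(z)\le\kappa_t\le C\gamma_{Ct}(z),\qquad |\nabla_x\kappa_t|+|\nabla_z\tilde\kappa_t|+\min(1,\sqrt t)\,|\nabla_z^2\tilde\kappa_t|\le C\gamma_{Ct}(z).$$

It follows that $u_j\asymp E[\omega_jg_{r_j}(\tau)^{d/2}]$. Put $m_j=E[\omega_jg_{r_j}(\tau)^{d/2+1}]$. In both experiments, with $0/0=0$,
$$m_j\lesssim u_j\lesssim2^{-cj},\qquad J(h)\asymp h^2+\sum_j\pi_j(h)\frac{m_j^2}{u_j}.\tag{3.3}$$
For the recorded clock this holds because $m_j\asymp u_j\asymp P(r_j^2/4<\tau\le r_j^2)$.

**Lemma 3.2.** *We have $Ef_{\theta_0,\Psi}=0$ and $Ef_{\theta,\Psi}^2\le C(\|v\|_{C^1}+\|w\|_\infty)^2\|\Psi\|^2$. If $f(x,y,t)$ is invariant under common integer shifts of $x$ and $y$, then*
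$$\operatorname{Var}\sum_{i=1}^nf(Y_{i-1},Y_i,\tau_i)\le Cn\,Ef^2 .$$

On periodic functions, define $\mathcal P=\mathcal L(-\mathcal G)=\int e^{t\mathcal G}\nu(dt)$ and $\mathcal V_vf=q^{-1}\nabla\cdot(vq\nabla f)$.

**Lemma 3.3.** *There is a finite $K$ such that, for all $v\in H^{-1}$ with mean zero,*
$$\|v\|_{H^{-1}}\le C\sum_{k\le K}\|(\mathcal V_v\mathcal P-\mathcal P\mathcal V_v)b_k\|_{H^{-2}} .$$

The next lemma contains the sign property mentioned in Section 1.2.

**Lemma 3.4.** *There is a constant $A\ge1$ with the following property. Let $\theta=(v,w)\in\mathcal H_0$ and $0<h\le1$ satisfy*
$$\|v\|\ge A\big(\|v\|_{H^{-1}}+h^s\|v\|_{H^s}\big).\tag{3.4}$$
*Put $v^h=\sum_{|\xi|\le1/h}v_\xi e_\xi$, $\psi=\nabla(-\Delta)^{-1}v^h$ and $\epsilon=\|v\|_{H^{-1}}+\|w-\nabla v\|_{H^{-1}}$. Then for every $j\ge0$,*
$$E\big[\omega_jD_\theta[\psi(x)\cdot G_j(x-y)]\big]\ge c\,\frac{m_j}{r_j}\|v\|^2-Cu_j\Big(\frac1h+\frac1{r_j}\Big)\epsilon\|v\| .$$

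**Proposition 3.1.** *For all large $n$ and all $\theta\in\mathcal H_0$,*
$$J(h_n)|\theta|_0^2\le C\big(Q(\theta)+\lambda_{h_n}|\theta|_s^2\big).$$

## 4 Rate of Convergence and Optimality

### 4.1 The Upper Bound

*Proof of Theorem 2.1 (1).* All stochastic orders below are uniform over $\Theta$.

The space of test functions has dimension $M\asymp LN^d$. Choose a basis, orthonormal for $\|\cdot\|$, in which each element has one trigonometric function as its only nonzero component. Let $\tilde B\theta\in\mathbb R^M$ be the vector of sample moments in this basis, and put $B=E\tilde B$. Then $Q(\theta)=|B\theta|^2$ and $\hat Q(\theta)=|\Lambda\tilde B\theta|^2$. Here $\Lambda$ is diagonal, with entries $1$ or $((u_j+\delta)/(\hat u_j+\delta))^{1/2}$. Define maps from $\mathcal H_0$ to $\mathbb R^M\times\mathcal H$ by
$$\mathcal A_h\theta=(B\theta,\lambda_h^{1/2}\theta),\qquad \hat{\mathcal A}_h\theta=(\Lambda\tilde B\theta,\lambda_h^{1/2}\theta).$$

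*Step 1: the population bandwidth.* Let $h_*$ be the smallest grid point that is admissible for $Q$, and put $\lambda=\lambda_{h_*}$. Since $J(h_n)=\lambda_{h_n}h_n^{-2s}$, Proposition 3.1 shows that $h$ is admissible for $Q$ once $(h/h_n)^{2s}$ exceeds a constant. Hence $h_*\lesssim h_n$. For $h\in[h_*/4,2h_*]$ we have
$$\|\mathcal A_h\theta\|^2\gtrsim\lambda\big(h_*^{-2s}|\theta|_0^2+|\theta|_s^2\big)\gtrsim\lambda h_*^{2(k-s)}|\theta|_k^2\qquad(0\le k\le s).\tag{4.1}$$

*Step 2: estimating the operator.* Let $s'=d/2+2$. Apply Lemma 3.2 to a trigonometric basis that is orthonormal for $|\cdot|_{s'}$. It shows that the Hilbert–Schmidt norm of $\tilde B-B$ with respect to $|\cdot|_{s'}$ is $O_P(\sqrt{M/n})$.

The same lemma gives $\operatorname{Var}\hat u_j\lesssim u_j/n$, so $\|\Lambda-I\|^2=O_P(L/(n\delta))$. By (4.1), for $h\in[h_*/4,2h_*]$,
$$\|(\hat{\mathcal A}_h-\mathcal A_h)\theta\|\le\eta\|\mathcal A_h\theta\|,\quad \|\Lambda-I\|\le\eta,\quad \eta^2=O_P\big(Mh_*^{d+2s-2s'}+Ln^{1/s-1}\big).$$
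We claim that
$$\eta^2(1+Mh_*^d)=o_P(1).\tag{4.2}$$
Since $h_*\ge1/N$, we have $Mh_*^d\gtrsim1$. It therefore suffices to check that $Mh_*^{d+s-s'}\to0$ and $MLn^{1/s-1}\to0$. By (2.2), these follow from $d(d+2)<s(2s-d-4)$ and $d+2<2s$. Both inequalities hold for $s\ge d+3$.

*Step 3: the selected bandwidth.* Doubling $h$ divides the left side of (3.2) by at most $2^d$, and divides the right side by $2^{d+2s}$. So admissibility is preserved when $h$ increases.

Suppose that $\eta$ is small. By the same observation, $2h_*$ is admissible for $\hat Q$. If $h_*/4$ were a grid point admissible for $\hat Q$, then $h_*/2$ would be admissible for $Q$, which is impossible. Thus $\hat h\in\{h_*/2,h_*,2h_*\}$ with probability tending to one. It remains to bound the error for each of these deterministic values $h$.

*Step 4: the error.* Put $Z=\tilde B\theta_0$, $\mathbf y=(Z,\lambda_h^{1/2}\theta_0)$ and $\hat{\mathbf y}=(\Lambda Z,\lambda_h^{1/2}\theta_0)$. By Lemma 3.2, $EZ=0$ and $\operatorname{Cov}Z\le(C/n)I$. Hence $\|\mathbf y\|^2=O_P(\lambda(1+Mh_*^d))$.

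The error $\hat\vartheta=\hat\theta_h-\theta_0$ minimizes $\|\hat{\mathcal A}_h\vartheta+\hat{\mathbf y}\|$ over $\mathcal H_0$. Let $\vartheta^0=-\mathcal A_h^+\mathbf y$ minimize $\|\mathcal A_h\vartheta+\mathbf y\|$. The orthogonal projections onto the ranges of $\hat{\mathcal A}_h$ and $\mathcal A_h$ differ by at most $C\eta$ in norm. Therefore, by (4.2),
$$\|\mathcal A_h(\hat\vartheta-\vartheta^0)\|\le C\eta\|\mathbf y\|=o_P(\sqrt\lambda).$$
The deterministic part of $\mathcal A_h\vartheta^0$ has norm at most $\lambda_h^{1/2}|\theta_0|_s\lesssim\sqrt\lambda$. By (4.1), these two terms contribute $O_P(h_*^{s-k})$ to $|\hat\vartheta|_k$.

For the stochastic part and $k\in\{0,1\}$, the first inequality in (4.1) gives
$$E|\mathcal A_h^+(Z,0)|_k^2\lesssim\frac1{n\lambda}\sum_\xi\frac{\langle\xi\rangle^{2k}}{h_*^{-2s}+\langle\xi\rangle^{2s}}\lesssim h_*^{2(s-k)} .$$
Since $\|\hat a-a\|\le|\hat\vartheta|_0$ and $\|\hat\mu-\mu\|\le|\hat\vartheta|_1$, the proof is complete. ∎

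### 4.2 The Lower Bound

Take $q=1$ and $a=1+v$, and write $p_t^v$ for the transition density. Let $\dot p_t^v$ be the derivative of $p_t^{\varepsilon v}$ at $\varepsilon=0$. For a positive function $\gamma$, put
$$\|F\|_\gamma^2=\int_{[0,1)^d}\int_{\mathbb R^d}\frac{|F(x,y)|^2}{\gamma(x-y)}\,dy\,dx .$$
Let $\bar\gamma=\int\gamma_t\,\nu(dt)$. The Cauchy–Schwarz inequality gives
$$\Big\|\int F_t\,\nu(dt)\Big\|_{\bar\gamma}^2\le\int\|F_t\|_{\gamma_t}^2\,\nu(dt).\tag{4.3}$$

**Lemma 4.1.** *If $v$ is smooth and periodic and $\|v\|_\infty$ is below a constant depending on $d$, then $\|p_t^v-\gamma_t-\dot p_t^v\|_{\gamma_t}\le C\|v\|_\infty^2$ for all $t>0$.*

*Proof.* We use a theorem of Auscher (1996); see also Hofmann and Kim (2004). There are $\varepsilon_1\in(0,1/8]$ and $C$, depending only on $d$, with the following property. If $b$ is complex-valued and $\|b\|_\infty\le\varepsilon_1$, then the kernel of $e^{t\nabla\cdot(1+b)\nabla}$ satisfies $|p_t^b(x,y)|\le C\gamma_{Ct}(x-y)$ for all $t>0$.

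For $\zeta\in\mathbb R^d$, let $U_t$ be the semigroup with kernel $e^{\zeta\cdot(x-y)}p_t^b(x,y)$. The Gaussian bound gives $\|U_t\|_{2\to\infty}\le Ct^{-d/4}e^{Ct|\zeta|^2}$. Also
$$\operatorname{Re}\int(1+b)(\nabla f-\zeta f)\cdot\overline{(\nabla f+\zeta f)}\ge-(1+2\varepsilon_1)|\zeta|^2\|f\|_2^2,$$
so $\|U_t\|_{2\to2}\le e^{5t|\zeta|^2/4}$. Writing $U_t=U_{\varepsilon t}U_{(1-\varepsilon)t}$ with a small fixed $\varepsilon$, we obtain
$$\int|p_t^b(x,y)|^2e^{2\zeta\cdot(x-y)}dy\le Ct^{-d/2}e^{3t|\zeta|^2}.$$
Average over $\zeta\sim N(0,I/(8t))$. Since $Ee^{2\zeta\cdot z}=e^{|z|^2/4t}$ and $Ee^{3t|\zeta|^2}=2^d$, this gives $\|p_t^b\|_{\gamma_t}\le C$.

The semigroup with $b=\varepsilon v$ is holomorphic in $\varepsilon$ as an operator on $L^2$ (Kato, 1995, Chapters VII and IX). So $\varepsilon\mapsto p_t^{\varepsilon v}$ is bounded in $\|\cdot\|_{\gamma_t}$ and holomorphic against a total set of functionals. It is therefore holomorphic in that norm on the disc $|\varepsilon|<\varepsilon_1/\|v\|_\infty$. Cauchy's estimates give the claim. ∎

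**Lemma 4.2.** *If $v$ is a trigonometric polynomial with frequencies $|\xi|\ge1/h$, then*
$$\int\|\dot p_t^v\|_{\gamma_t}^2\,\nu(dt)\lesssim J^{\rm rec}(h)\|v\|^2,\qquad \Big\|\int\dot p_t^v\,\nu(dt)\Big\|_{\bar\gamma}^2\lesssim J^{\rm hid}(h)\|v\|^2 .$$

*Proof.* Duhamel's formula gives
$$\dot p_t^v(x,y)=-\nabla_x\cdot\nabla_y\int_0^t\!\!\int\gamma_{t-u}(x-y')v(y')\gamma_u(y'-y)\,dy'\,du .$$
For $v=e_\xi$, the inner integral is $\gamma_t(x-y)$ times the characteristic function of a Brownian bridge. Hence $\dot p_t^v=e_\xi(y)F_t(x-y)$, where
$$F_t(z)=t\int_0^1e^{-t\alpha(1-\alpha)|\xi|^2+i\alpha\xi\cdot z}\big[\Delta\gamma_t-i(1-2\alpha)\xi\cdot\nabla\gamma_t+\alpha(1-\alpha)|\xi|^2\gamma_t\big]d\alpha .$$
Different frequencies are orthogonal in both norms, so it suffices to treat one frequency. For $k=0,1$ we have $\int_0^1(\alpha(1-\alpha))^ke^{-t\alpha(1-\alpha)|\xi|^2}d\alpha\lesssim(1+t|\xi|^2)^{-1-k}$. Therefore
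$$|F_t(z)|\lesssim\min(1,h/\sqrt t)\,(1+|z|^2/t)\,\gamma_t(z).$$
This proves the first bound.

For the second bound, the range $t\ge r_*^2$ contributes $O(h^2)$, by (4.3). Split the remaining range into blocks $\ell_i^2\le t<\frac32\ell_i^2$, where $\ell_i^2=(2/3)^ir_*^2$ and $i\ge1$. The $i$-th block has $\nu$-mass at most $CI_{d/2+1}(\ell_i)$. By Lemma 2.1,
$$\bar\gamma(z)\gtrsim e^{-|z|^2/4\ell_i^2}E[\tau^{-d/2};\tau\ge\ell_i^2]\gtrsim \ell_i^{-d}I_{d/2}(\ell_i)\,e^{-|z|^2/4\ell_i^2}.$$
On the block, $(1+|z|^2/t)\gamma_t(z)\lesssim\ell_i^{-d}e^{-|z|^2/7\ell_i^2}$. So its contribution to $\bar\gamma^{-1/2}\int|F_t|\,\nu(dt)$ is at most a constant times
$$\min\Big(1,\frac h{\ell_i}\Big)\frac{I_{d/2+1}(\ell_i)}{I_{d/2}(\ell_i)^{1/2}}\cdot\ell_i^{-d/2}e^{-|z|^2/56\ell_i^2}.$$
The functions $\ell_i^{-d/2}e^{-|z|^2/56\ell_i^2}$ have inner products $O(2^{-c|i-i'|})$ in $L^2(dz)$. The squared norm of the sum is thus bounded by a constant times the sum of the squared coefficients. This is $O(J^{\rm hid}(h))$, because $I_k(r)\le I_k(2r)\le4^kI_k(r)$. ∎

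*Proof of Theorem 2.1 (2).* Let $h=h_n$. Let $\Xi$ contain one frequency from each pair $\pm\xi$ with $1/h\le|\xi|\le2/h$, so that $|\Xi|\asymp h^{-d}$. For $\iota\in\{0,1\}^\Xi$, put
$$v_\iota=\varepsilon h^{s+d/2}\sum_{\xi\in\Xi}\iota_\xi\cos(\xi\cdot x).$$
For small $\varepsilon$, the pair $(1+v_\iota,1)$ lies in $\Theta$, and its drift is $\nabla v_\iota$. Also
$$\|v_\iota\|^2\lesssim\varepsilon^2h^{2s},\qquad \|v_\iota\|_\infty^4\lesssim\varepsilon^4h^{4s-2d}\lesssim\varepsilon^2h^{2s}J(h).$$

The data form a Markov chain: conditionally on the clock in the recorded case, and unconditionally in the hidden case. Its marginal modulo $\mathbb Z^d$ is uniform under every hypothesis, and steps with $\tau_i=0$ carry no information. Bound the Kullback–Leibler divergence of each step by its $\chi^2$ divergence. Lemmas 4.1 and 4.2 and (4.3) then give
$$\mathrm{KL}(P_\iota,P_0)\le Cn\varepsilon^2h^{2s}J(h)=C\varepsilon^2h^{-d}.$$

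The Varshamov–Gilbert lemma provides at least $2^{|\Xi|/8}$ vectors $\iota$, including zero, at mutual Hamming distance at least $|\Xi|/8$. Their diffusivities are $c\varepsilon h^s$ apart and their drifts are $c\varepsilon h^{s-1}$ apart. For small $\varepsilon$, Fano's method (Tsybakov, 2009, Theorem 2.5) gives both bounds. ∎

## 5 Examples

### 5.1 Tempered Stable Clocks and Stochastic Volatility

If $E[1/\tau;\tau>0]<\infty$, then $J^{\rm hid}\asymp J^{\rm rec}\asymp h^2$. The minimax rates in both experiments are then
$$n^{-s/(2s+d+2)}\ \text{ for }a,\qquad n^{-(s-1)/(2s+d+2)}\ \text{ for }\mu.\tag{5.1}$$
For a subordinator with unbounded $\phi$ we have $E[1/\tau]=\int_0^\infty e^{-\phi(\lambda)}d\lambda$. So (5.1) applies to every subordinator with positive drift, including the deterministic clock. It also applies to the tempered stable subordinators used by Guo and Li (2017), including the inverse Gaussian one.

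Next, evaluate a tempered stable subordinator at the time $\int_0^tA_u\,du$, where $A$ is an independent stationary square-root diffusion. This is a stochastic volatility clock of the type used by Li and Linetsky (2014). The spectral gap of $A$ makes $\rho_k$ decay geometrically. The explicit Laplace transform of $\int_0^1A_u\,du$ gives $\log\mathcal L(\lambda)\sim-c\sqrt{\phi(\lambda)}$. Hence Assumption 2 holds and $E[1/\tau]<\infty$. The upper bound for the hidden clock matches the lower bound for the recorded one, so (5.1) is again the minimax rate.

### 5.2 Gamma and Poisson Clocks

Suppose that the $\tau_i$ are independent and that $P(0<\tau\le t)\asymp t^\beta$ as $t\to0$, for some $\beta>0$. This covers the gamma subordinator with shape $\beta$ per sampling interval. Sampling at the times of a Poisson process is the case $\beta=1$. Here $\mathcal L(\lambda)\asymp\lambda^{-\beta}$, so Assumption 2 holds.

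We have $I_k(r)\asymp r^{2\min(k,\beta)}$ for $k\ne\beta$, and $I_\beta(r)\asymp r^{2\beta}\log(e/r)$. Summing the series in (2.1) gives the following result.

**Corollary 5.1.** *As $h\to0$, the function $J(h)$ has the order shown below. If $J(h)\asymp h^\kappa$, the minimax rate for $a$ is $n^{-s/(2s+d+\kappa)}$.*

| | hidden, $d=1$ | hidden, $d=2$ | hidden with $d\ge3$, or recorded |
|---|---|---|---|
| $\beta<1/2$ | $h^{2\beta}$ | $h^{2\beta}$ | $h^{2\beta}$ |
| $\beta=1/2$ | $h/\log(1/h)$ | $h$ | $h$ |
| $1/2<\beta<3/4$ | $h^{4\beta-1}$ | $h^{2\beta}$ | $h^{2\beta}$ |
| $\beta=3/4$ | $h^2\log(1/h)$ | $h^{3/2}$ | $h^{3/2}$ |
| $3/4<\beta<1$ | $h^2$ | $h^{2\beta}$ | $h^{2\beta}$ |
| $\beta=1$ | $h^2$ | $h^2\log\log(1/h)$ | $h^2\log(1/h)$ |
| $\beta>1$ | $h^2$ | $h^2$ | $h^2$ |

For example, take $d=1$ and a gamma clock with $\beta=2/3$. The rate is $n^{-s/(2s+7/3)}$ if the clock is recorded and $n^{-s/(2s+8/3)}$ if it is hidden. Both are faster than the rate $n^{-s/(2s+3)}$ for the diffusion without a time change.

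**Remark 5.1.** Chorowski and Trabs (2016) state that $n^{-s/(2s+3)}$ is optimal for waiting times with a bounded density at the origin. Their lower bound is derived from the transition kernel averaged over the waiting time, and it agrees with our rate for the hidden clock. For recorded exponential waiting times we find, in the periodic model, the slightly faster rate $(n\log n)^{-s/(2s+3)}$.

## 6 Conclusions

We have determined the minimax rates for the diffusivity and drift of a discretely observed subordinate diffusion, and attained them without knowledge of the subordinator. Short time steps can improve on the classical rate. All of this improvement survives hiding the clock when $d\ge3$, while some or all of it can be lost when $d\le2$.

The results assume periodic coefficients, a scalar diffusivity, a known smoothness $s\ge d+3$ and a fixed sampling interval. We have not estimated the law of the clock. For a hidden clock with dependent increments in dimension one or two, our upper bound is shown to be sharp only when $J^{\rm hid}\asymp J^{\rm rec}$. In the remaining cases, neighbouring increments might reveal part of the clock.

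## A Proofs

**Proof of Lemma 2.1.** We have
$$I_k(r)=\frac1{\Gamma(k)}\int_0^\infty u^{k-1}e^{-u}\mathcal L(u/r^2)\,du .$$
By Assumption 2 and continuity, $\lambda|\mathcal L'(\lambda)|\ge c\mathcal L(\lambda)$ for $\lambda\ge1$. Differentiating gives
$$rI_k'(r)\gtrsim\int_{r^2}^\infty u^{k-1}e^{-u}\mathcal L(u/r^2)\,du .$$
The omitted range $u<r^2$ contributes $O(r^{2k})$ to $I_k(r)$, while the range $r^2\le u\le2r^2$ contributes at least $cr^{2k}$. Hence $rI_k'(r)\gtrsim I_k(r)$ on $(0,1]$. Integrating gives the second claim. The first follows from $r\partial_rg_r=2g_r(1-g_r)$.

For the last claim, use $1-g_r(t)\le t/r^2$ to obtain
$$c_{d/2}I_{d/2}(r)\le\varepsilon I_{d/2}(r)+r^dE[\tau^{-d/2};\tau\ge\varepsilon r^2].$$
Take $\varepsilon=c_{d/2}/2$ and $r_*=\sqrt\varepsilon$. Apply the inequality at $r/r_*$, and use that $I_{d/2}$ is increasing. ∎

**Proof of Theorem 2.2.** Put $\Sigma_k=\sum_j\pi_j(h)I_k(r_j)$ for $k\ge1$. By Lemma 2.1, the terms with $r_j\le h$ sum to at most $CI_k(h)\le CJ^{\rm rec}(h)$. For $k>1$, summing geometric series gives
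$$\sum_{r_j>h}(h/r_j)^2g_{r_j}(t)^k\lesssim\min(1,h^2/t).$$
For $k=1$ the same bound holds with an extra factor $\log(e/h)$.

Conversely, let $t\le1$. The index with $r_j\asymp\max(h,\sqrt t)$ gives $\pi_j(h)g_{r_j}(t)^k\gtrsim\min(1,h^2/t)$. The range $t>1$ contributes at most $h^2\lesssim\Sigma_k$ to $J^{\rm rec}$. Thus
$$\Sigma_k\asymp J^{\rm rec}\quad(k>1),\qquad \Sigma_1\lesssim J^{\rm rec}\log(e/h).$$
Now $I_{d/2+1}\le I_{d/2}$ gives $J^{\rm hid}\le\Sigma_{d/2+1}$. The Cauchy–Schwarz inequality gives $\Sigma_{d/2+1}^2\le J^{\rm hid}\,\Sigma_{d/2}$. The claims follow, since $d/2>1$ exactly when $d\ge3$. ∎

**Proof of Lemma 3.1.** The two-sided bound for all $t>0$ is Aronson's estimate for $q^{-1}\nabla\cdot(aq\nabla)$ with $a$ and $q$ bounded above and below (Saloff-Coste, 1992).

Let $t\le1$, fix $x$, and put $\Gamma_u(y)=\gamma_{a(x)u}(x-y)$. The difference $p_u(x,\cdot)-\Gamma_u$ solves the forward equation with zero initial value and source
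$$\mathcal S_u=\Delta\big((a-a(x))\Gamma_u\big)-\nabla\cdot(\mu\Gamma_u),\qquad |\mathcal S_u(y)|\le Cu^{-1/2}\gamma_{Cu}(x-y).$$
Duhamel's formula and the upper bound give $|\tilde\kappa_t|\le C\sqrt t\,\gamma_{Ct}$.

Rescale the cylinder $\{t/2\le u\le t,\ |y'-y|\le\sqrt t\}$ to unit size. The coefficients of the forward equation remain bounded in $C^{1/2}$, by Sobolev embedding. The supremum of the solution and the Hölder norm of the rescaled source $t\mathcal S_u$ are both at most $C\sqrt t\,\gamma_{Ct}(x-y)$. The interior Schauder estimate (Friedman, 1964) gives
$$t^{k/2}|\nabla_z^k\tilde\kappa_t|\le C\sqrt t\,\gamma_{Ct}\qquad(k=1,2).$$
For $t\ge1$, the same estimate on unit cylinders bounds the first two derivatives of $p_t(x,\cdot)$ by $C\gamma_{Ct}$. The derivatives of $\Gamma_t$ obey this bound too.

Finally, $\nabla_x\kappa_t(x,z)$ is the sum of the $x$- and $y$-gradients of the symmetric function $q(x)p_t(x,y)$, evaluated at $y=x-z$. By symmetry and the bound on $\nabla_z\tilde\kappa_t$, it equals
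$$q(y)\nabla\gamma_{a(y)t}(z)-q(x)\nabla\gamma_{a(x)t}(z)+O(\gamma_{Ct}(z)).$$
This is $O(\gamma_{Ct}(z))$ for a larger $C$, because $a$ and $q$ are Lipschitz. ∎

**Proof of Lemma 3.2.** The first term of (3.1) has mean $\int(qw-\nabla(qv))\cdot\psi^\circ$, which vanishes at $\theta_0$. For each $t>0$, the symmetric function $q(x)p_t(x,y)$ solves the forward equation in both variables. Integration by parts therefore gives $E[D_{\theta_0}F(X_0,X_t)]=0$ for the functions $F$ in (3.1). This proves the first claim.

The second moment bound is immediate for the first two terms of (3.1), since $\sum k^{-2}<\infty$. For the third term, put $z=x-y$. For scalar functions $\psi(x)$ and $G(z)$,
$$D_\theta(\psi G)=G\,\mathcal G^\theta\psi+2v(x)\nabla\psi\cdot\nabla G+\psi\big[(v(x)-v(y))\Delta G+(w(x)+w(y))\cdot\nabla G\big].\tag{A.1}$$
Let $\chi_j(z)=e^{-|z|^2/8r_j^2}$. Then
$$|G_j|+r_j|\nabla G_j|+r_j|z||\nabla^2G_j|\lesssim\chi_j,\qquad \int(1+|z|)\chi_j\gamma_{Ct}\,dz\lesssim g_{r_j}(t)^{d/2}.\tag{A.2}$$
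So the $j$-th summand is at most $C(\|v\|_{C^1}+\|w\|_\infty)\,\omega_j\chi_j(z)A_j(x)$, where
$$A_j=|\nabla^2\psi_j|+r_j^{-1}(|\nabla\psi_j|+|\psi_j|).$$
By Lemmas 3.1 and 2.1,
$$E[\omega_i\omega_j\chi_i\chi_jA_iA_j]\lesssim2^{-c|i-j|}\sqrt{u_iu_j}\,\|A_i\|\|A_j\| .$$
Indeed, for a hidden clock the left side is at most $CI_{d/2}(\min(r_i,r_j))\|A_i\|\|A_j\|$. For a recorded clock it vanishes unless $i=j$. Summing over $i$ and $j$ proves the second claim.

For the third claim, write $f_i=f(Y_{i-1},Y_i,\tau_i)$ and $F(t)^2=E[f_i^2\mid\tau_i=t]$, and index the stationary sequence from $0$. The conditional mean of $f_i$ given the clock depends only on $\tau_i$. These conditional means contribute at most $\rho_kEf^2$ to the covariance at lag $k\ge1$.

Modulo $\mathbb Z^d$, the diffusion has a spectral gap bounded below on $\Theta$. So the conditional covariance of $f_0$ and $f_k$ is at most $F(\tau_0)U_mF(\tau_k)$ in absolute value, where $m=\lfloor k/2\rfloor$ and $U_m=e^{-c(\tau_1+\dots+\tau_m)}$. Put $\beta_m=EU_m^2$. Then
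$$E[F(\tau_0)U_mF(\tau_k)]\le(\rho_{k-m}+\sqrt{\beta_m})\,Ef^2 .$$
The ergodic theorem gives $\beta_m\to0$. Discarding the middle third of the increments gives $\beta_{3m}\le\beta_m(\beta_m+\rho_m)$. Hence $\beta_m$ decays faster than any power of $m$, and the covariances are summable. ∎

**Proof of Lemma 3.3.** By elliptic regularity, $H^m$ is the domain of $(1-\mathcal G)^{m/2}$ for $0\le m\le s$, with norms equivalent uniformly over $\Theta$. The function $\mathcal L$ is continuous and decreases strictly to zero. So $\mathcal P$ is a uniform limit of polynomials in the resolvent.

It follows that $\mathcal P$ is compact on $H^2$ and $H^s$. In operator norm on these spaces, it depends continuously on $(a,q)$ in the topology of $H^{s-1/2}$. By duality the same holds on $H^{-2}$. The bilinear map
$$\mathcal C(v,f)=(\mathcal V_v\mathcal P-\mathcal P\mathcal V_v)f,\qquad H^{-1}\times H^s\to H^{-2},$$
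is therefore bounded and depends continuously on $(a,q)$.

The set $\Theta$ is compact in $H^{s-1/2}$, and trigonometric polynomials are dense in $H^s$. It thus suffices to prove the inequality for a fixed $(a,q)$, with finitely many elements of $H^s$ in place of the $b_k$.

Let $\mathcal G\varphi_k=-\lambda_k\varphi_k$ be an eigenbasis. Its span is dense in $H^s\subset C^1$. So there are finitely many $\varphi_k$ whose gradients span $\mathbb R^d$ at every point. For these,
$$\mathcal C(v,\varphi_k)=\mathcal L(\lambda_k)\nabla v\cdot\nabla\varphi_k+\mathcal K_kv,$$
with $\mathcal K_k:H^{-1}\to H^{-2}$ compact. We can recover $\nabla v$ from the products $\nabla v\cdot\nabla\varphi_k$ using multipliers in $H^{s-1}$. For $v$ of mean zero this gives
$$\|v\|_{H^{-1}}\lesssim\sum_k\big(\|\mathcal C(v,\varphi_k)\|_{H^{-2}}+\|\mathcal K_kv\|_{H^{-2}}\big).$$
Hence $v\mapsto(\mathcal C(v,\varphi_k))_k$ has closed range and finite-dimensional kernel. Finitely many further eigenfunctions remove the kernel, provided that no nonzero $v$ of mean zero satisfies $\mathcal C(v,\varphi_k)=0$ for all $k$.

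Consider a $v$ of mean zero with this property, and put $\mathcal E(f,f')=\int vq\,\nabla f\cdot\nabla f'$. Since $\mathcal L$ is injective, $\mathcal E(\varphi_k,\varphi_l)=0$ whenever $\lambda_k\ne\lambda_l$. By density,
$$\mathcal E(f,\mathcal Gf')=\mathcal E(\mathcal Gf,f')\qquad(f,f'\in H^s).$$
Take $f=\psi e_\xi$ with $\psi$ smooth, and $f'=e_{-\xi}$. The difference of the two sides is a polynomial in $\xi$ that vanishes on the lattice. Its cubic part is
$$-2i|\xi|^2\,\xi\cdot\int vq\big(\mu\psi+\nabla(a\psi)\big)=-2i|\xi|^2\,\xi\cdot\int\frac va\,\nabla(a^2q\psi).$$
This vanishes for all $\psi$, so $v/a$ is constant. Since $\int v=0$ and $\int a=1$, we get $v=0$. ∎

**Proof of Lemma 3.4.** Write $r=r_j$ and $G=G_j$. From (3.4) and the definition of $\psi$,
$$\begin{gathered}\|\nabla v\|\lesssim\|v\|/h,\qquad \|\psi\|\lesssim\epsilon,\\ \|\psi\|_{H^1}\lesssim\min(\|v\|,\epsilon/h),\qquad \|\psi\|_{H^2}\lesssim\|v\|/h.\end{gathered}\tag{A.3}$$

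*Step 1: freezing the coefficients.* Fix $t>0$ and integrate (A.1) against $\kappa_t(x,z)\,dx\,dz$, component by component. Call a term negligible if it is
$$O\big(g_r(t)^{d/2}(h^{-1}+r^{-1})\,\epsilon\|v\|\big).$$
Each of the following estimates uses Lemma 3.1, (A.2) and (A.3).

First, replace $w$ by $\nabla v$. Duality between $H^{-1}$ and $H^1$ in $x$, at fixed $z$, bounds the error by
$$Cg_r(t)^{d/2}\,\epsilon\,(\|\psi\|_{H^2}+r^{-1}\|\psi\|_{H^1}).$$
This is negligible.

The first term of (A.1) is now $G\,\nabla\cdot(v\nabla\psi)$. After an integration by parts in $x$, it is at most $Cg_r(t)^{d/2}\|v\|\|\psi\|_{H^1}$, which is negligible.

Integrate the second term of (A.1) by parts in $x$. It becomes $-2\psi\nabla v(x)\cdot\nabla G$, up to a negligible error $Cg_r(t)^{d/2}r^{-1}\|v\|\|\psi\|$. What remains is
$$\begin{aligned}&\iint\kappa_t\,\psi\big[(v(x)-v(y))\Delta G+(\nabla v(y)-\nabla v(x))\cdot\nabla G\big]\\&\qquad=\iint\psi G\big[(v(x)-v(y))\Delta_z\kappa_t+(\nabla v(x)+\nabla v(y))\cdot\nabla_z\kappa_t\big],\end{aligned}$$
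where $y=x-z$ and we integrated by parts in $z$.

Finally, replace $\kappa_t$ by $q(x)\gamma_{a(x)t}(z)$. Since $\|v-v(\cdot-z)\|\le|z|\|\nabla v\|$, the error is at most $Cg_r(t)^{d/2}\|\psi\|\|\nabla v\|$, which is negligible.

After averaging against $\omega_j\,\nu(dt)$, the negligible terms give the second term in the lemma.

*Step 2: the symbol.* For $t'>0$, put $\alpha=1-g_r(t')$, $\varsigma=\alpha r^2$ and $\varrho=\varsigma|\xi|^2$. Then $\gamma_{r^2}\gamma_{t'}=\gamma_{t'+r^2}(0)\,\gamma_\varsigma$. Against $e^{-i\xi\cdot z}\gamma_\varsigma(z)\,dz$, the functions $z$, $(\xi\cdot z)z$ and $|z|^2z$ have integrals
$$-2i\varsigma e^{-\varrho}\xi,\qquad 2\varsigma(1-2\varrho)e^{-\varrho}\xi,\qquad -4i\varsigma^2(d+2-2\varrho)e^{-\varrho}\xi .$$
With $c_d=\frac12(4\pi)^{-d/2}$, these give
$$\int G(z)\big[(1-e^{-i\xi\cdot z})\Delta\gamma_{t'}+i(1+e^{-i\xi\cdot z})\,\xi\cdot\nabla\gamma_{t'}\big]dz=i\xi\,\frac{c_d}r\,g_r(t')^{d/2+1}S(\alpha,\varrho),$$
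where
$$S(\alpha,\varrho)=(1-\alpha)(1-e^{-\varrho})+\alpha\big(1+(d+1-2\varrho)e^{-\varrho}\big).$$
Since $(2-2\varrho)e^{-\varrho}\ge-2e^{-2}$, we have
$$S(\alpha,\varrho)\ge\alpha/2 .$$

We may assume that $m_j>0$. Taking $t'=a(x)\tau$, define
$$\sigma(x,\xi)=c_d\,m_j^{-1}q(x)\,E\big[\omega_j\,g_r(a(x)\tau)^{d/2+1}S(\alpha,\varrho)\big].$$
The main term of Step 1, averaged over the clock, equals $(m_j/r)\,\mathcal I$, where
$$\mathcal I=\sum_{\xi,\xi'\ne0}\frac{\xi\cdot\xi'}{|\xi'|^2}\,v_\xi\,\overline{v^h_{\xi'}}\int\sigma(x,\xi)e_{\xi-\xi'}(x)\,dx .$$
There is $c_0>0$, independent of $j$, such that $\sigma\ge2c_0$. For a hidden clock this follows from the first claim of Lemma 2.1. For a recorded clock it holds because $\alpha\gtrsim1$ on the support of $\omega_j$.

Regard $g_r(a\tau)^{d/2+1}S$ as a function of $\log a$ and $\log|\xi|$. Each of its derivatives is bounded by a constant times $g_r(\tau)^{d/2+1}$. By the composition estimate in $H^s$,
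$$\|\sigma(\cdot,\xi)\|_{H^s}\le C,\qquad \|\sigma(\cdot,\xi)-\sigma(\cdot,\xi')\|_{H^s}\le C|\xi-\xi'|\big(|\xi|^{-1}+|\xi'|^{-1}\big).$$
The same bounds hold for $\sigma_0=(\sigma-c_0)^{1/2}$.

*Step 3: positivity.* We make three successive changes in $\mathcal I$:

- replace $\xi\cdot\xi'/|\xi'|^2$ by $1$;
- replace $v$ by $v^h$;
- replace $\sigma(x,\xi)$ by $c_0+\sigma_0(x,\xi)\sigma_0(x,\xi')$.

The first and third changes alter the coefficient of each term by at most $C\langle\xi-\xi'\rangle^{1-s}(|\xi|^{-1}+|\xi'|^{-1})$. Since $s>d+1$, Young's inequality bounds their effect by $C\|v\|\|v\|_{H^{-1}}$. The second change costs at most $C\|v\|\|v-v^h\|\le C\|v\|h^s\|v\|_{H^s}$.

The resulting expression is
$$c_0\|v^h\|^2+\Big\|\sum_\xi v^h_\xi\,\sigma_0(\cdot,\xi)e_\xi\Big\|^2 .$$
By (3.4), $\mathcal I\ge(c_0(1-A^{-2})-C/A)\|v\|^2$. Taking $A$ large completes the proof. ∎

**Proof of Proposition 3.1.** Put $h=h_n$ and $\mathcal R^2=Q(\theta)+\lambda_h|\theta|_s^2$. Note that $\lambda_h=J(h)h^{2s}\ge N^{-2s}$.

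*Step 1: low-frequency information.* Let $\zeta=qw-\nabla(qv)$, so that $\mathcal G^\theta=\mathcal V_v+q^{-1}\zeta\cdot\nabla$. The first term of (3.1) has mean $\int\zeta\cdot\psi^\circ$. So the frequencies $|\xi|\le N$ of $\zeta$ have $H^{-1}$ norm at most $Q^{1/2}$. The remaining frequencies contribute at most $N^{-s}\|\zeta\|_{H^{s-1}}\lesssim\mathcal R$. Hence $\|\zeta\|_{H^{-1}}\lesssim\mathcal R$.

For $k\le K$, the $k$-th summand in the second term of (3.1) has mean
$$\int q\,\bar\psi_k\,\mathcal C(v,b_k)+\int\zeta\cdot\big((\mathcal Pb_k)\nabla\bar\psi_k-(\mathcal P\bar\psi_k)\nabla b_k\big).$$
The second integral is $O(\mathcal R\|\bar\psi_k\|_{H^2})$. Also $\|q\,\mathcal C(v,b_k)\|_{H^{s-2}}\lesssim\|v\|_{H^s}$. Splitting the frequencies at $N$ as before gives $\|\mathcal C(v,b_k)\|_{H^{-2}}\lesssim\mathcal R$.

Lemma 3.3 and the identity $w-\nabla v=q^{-1}(\zeta+v\nabla q)$ now give
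$$\epsilon=\|v\|_{H^{-1}}+\|w-\nabla v\|_{H^{-1}}\lesssim\mathcal R .$$
Splitting the frequencies of $v$ at $1/h$, we also get
$$h^2\|v\|^2\lesssim\epsilon^2+h^{2s+2}\|v\|_{H^s}^2\lesssim\mathcal R^2.\tag{A.4}$$

*Step 2: information in short increments.* If (3.4) fails, then $J(h)\|v\|^2\lesssim\epsilon^2+\lambda_h\|v\|_{H^s}^2\lesssim\mathcal R^2$.

Suppose that (3.4) holds. By (2.2), the field $\psi$ of Lemma 3.4 lies in $V_N^d$ for large $n$. Use it as the only nonzero component $\psi_j$ of $\Psi$. By (A.3),
$$\|\Psi\|\lesssim(u_j+\delta)^{1/2}(h^{-1}+r_j^{-1})\|v\| .$$
The test functions obtained for different $j$ are orthogonal. Lemma 3.4 therefore gives
$$\sum_{j\le L}\pi_j(h)\frac{m_j^2}{u_j+\delta}\,\|v\|^2\lesssim Q(\theta)+\epsilon^2\sum_ju_j\lesssim\mathcal R^2 .$$
In the series in (3.3), the terms with $j>L$ or $u_j<\delta$ sum to at most $C(2^{-cL}+L\delta)$. This is $o(h^2)$ by (2.2). Together with (A.4), we obtain $J(h)\|v\|^2\lesssim\mathcal R^2$ in this case too.

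Finally, $\|w\|_{H^{-1}}\le\epsilon+\|v\|$ and $J(h)\lesssim1$. Hence $J(h)|\theta|_0^2\lesssim\mathcal R^2$. ∎
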